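\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sB}{{\cal B}}
\newcommand{\sD}{{\cal D}}
\newcommand{\sZ}{{\cal Z}}
\newcommand{\bj}{{\bf j}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\done}{~~~$\blacksquare$\medskip}

\begin{document}

\begin{center}
{\Large\bf Spacings of Lee--Yang Zeros on Random Regular Graphs}

\vspace{\baselineskip}
(Claude. Autonomous unpublished manuscript)

\vspace{2\baselineskip}
{\bf ABSTRACT}
\end{center}
This paper determines the local spacings of the zeros of the ferromagnetic
Ising partition function, and of the matching polynomial, for a random
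$d$-regular graph on $n$ vertices, with $d\ge3$ fixed. At every temperature
the Lee--Yang zeros are locally rigid: on compact intervals where the
limiting density is positive, all normalized spacings equal $1+O(1/n)$ in
probability. The same is true of the matching polynomial. The zeros obey a
quantization rule whose random phase is determined by the short cycles of
the graph. For the matching polynomial, and for the Ising model at every
non-critical temperature, all zeros are simple with probability tending to
one, and the counting function has an error term bounded in probability.
The zeros nearest an edge of the support converge, on the scale $n^{-2/3}$,
to the zeros of the Airy function. The local results hold for a general
class of vertex models defined by real-rooted polynomials.

\section{Introduction}

This paper concerns the spacings between consecutive zeros of partition
functions on random regular graphs. The motivation is the local rigidity
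problem for Lee--Yang zeros, which we describe first.

Let $G$ be a graph with $n$ vertices. The Ising partition function at
inverse temperature $\beta>0$, in the external field $ix$, is
\begin{equation}\label{ising}
Z_G(x)=\sum_{\sigma\in\{\pm1\}^n}
\exp\Big(\beta\sum_{vw\in E(G)}\sigma_v\sigma_w+ix\sum_v\sigma_v\Big).
\end{equation}
Lee and Yang \cite{LY} proved that its zeros are real. There are $n$ of
them modulo $\pi$. Heilmann and Lieb \cite{HL} proved that the zeros of the
matching polynomial
\begin{equation}\label{match}
Z_G(x)=\sum_{k}(-1)^k m_k(G)\,x^{n-2k}
\end{equation}
are also real. Here $m_k(G)$ is the number of matchings with $k$ edges.

Suppose that along a sequence of graphs the zeros
$\cdots\le x_j\le x_{j+1}\le\cdots$ have a limiting density $\rho$.
The {\em normalized spacings} are
$$
g_j:=n\int_{x_j}^{x_{j+1}}\rho(x)\,dx .
$$
In the terminology of Bleher, Lyubich and Roeder \cite{BLR}, the zeros are
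{\em locally rigid} at a point if the rescaled zeros near that point
converge to the lattice $\ZZ$.

\paragraph{\em Local Rigidity Problem.}
{\em For a given family of graphs and a given temperature, do the
normalized spacings tend to $1$ wherever the limiting density is positive?}
\medskip

For the Ising model the answer is known to be yes for cycles, by an exact
formula, and for the diamond hierarchical lattice, by an exact
renormalization \cite{BLR}. It is also yes for lattice tori at sufficiently
low temperature, by the work of Biskup, Borgs, Chayes, Kleinwaks and
Koteck\'y \cite{BBCKK}.

We settle the problem for the uniformly random $d$-regular graph, for every
$d\ge3$, at all temperatures, and also for the matching polynomial.
The latter result contrasts with the behavior of eigenvalues. The matching
polynomial is the average of the characteristic polynomials of the signed
adjacency matrices \cite{GG}, and its zeros have the same Kesten--McKay
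density as the adjacency eigenvalues. The eigenvalues have GOE local
statistics \cite{HHW,OA}, whereas we find that the zeros are equally spaced.

In \S2 we introduce a class of vertex models containing (\ref{ising}) and
(\ref{match}), and define their bulk and their edges.

In \S3 we prove an inequality for two coupled copies of such a model.
It supplies the contours needed to compute the second moment of $Z_G(x)$.

In \S4 we obtain an asymptotic formula for $Z_G(x)$ on the real axis,
among its zeros.

In \S5 we prove the main result, Theorem~\ref{th51}. It states that
$\max_j|g_j-1|=O(1/n)$ in probability on compact subintervals of the bulk,
and it locates each of these zeros to within $o(1/n)$.

In \S6 we treat the edges, and then describe all $n$ zeros of
(\ref{ising}) and (\ref{match}). One case is left out, namely the Ising
zeros tending to $x=0$ modulo $\pi$ at exactly the critical temperature.

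In \S7 we list some remaining questions.

The main difficulty in the proofs is cancellation. For real $x$ the moments
of $Z_G(x)$ are oscillatory sums, so the second moment cannot be found by
maximizing over overlaps. For positive weights that maximization was
carried out by Galanis, \v Stefankovi\v c and Vigoda \cite{GSV} using
matrix norms. Theorem~\ref{th31} is our substitute, and it rests on the
Schwarz lemma. Several other ingredients are known. Vertex models defined by
real-rooted polynomials go back to Wagner \cite{Wa}, and the trigonometric
polynomial $F$ of \S2 is used by Bencs, Borb\'enyi and Csikv\'ari
\cite{BBC}. Gaussian integrals for averages over regular graphs appear in
\cite{BCP,Wi}. Lemma~\ref{le43} is the small subgraph conditioning of
Robinson and Wormald \cite{RW}, in the $L^2$ form of Janson \cite{Ja}.
In \S5 equal spacing is read off from a phase whose smooth part dominates,
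an argument used by Lagarias \cite[\S4]{La} for differenced $L$-functions.

Earlier work on these graphs is of three kinds. The limiting distribution
of the zeros follows from local convergence to the regular tree, see
\cite{ACFK,BBC,DM}. Zeros and edge singularities of the {\em averaged}
Ising partition function were studied by Johnston \cite{Jo},
de Albuquerque, Alves and Dalmazi \cite{AAD}, and Wiesmann \cite{Wi}.
Zero-free regions for typical graphs were recently obtained in
\cite{BHLLR,CWZ}, and second moments at complex parameters are used in
\cite{AH,BHLLR}. We know of no earlier result on the spacings of the zeros
for a typical regular graph. At the single point $x=0$ of (\ref{match}),
the formulas of \S4 reduce to those of Bollob\'as and McKay \cite{BM} and
Janson \cite{Ja} for perfect matchings.

\paragraph{Notation.} The degree $d\ge3$ is fixed, and $n\to\infty$ with
$m=dn/2$ an integer. An event holds {\em with high probability} if its
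probability tends to $1$. We write $V_n=O_P(a_n)$ if $V_n/a_n$ is tight,
and $V_n=o_P(1)$ if $V_n\to0$ in probability. The letters $c,C$ without
subscripts denote positive constants that may change from line to line.

\section{Lee--Yang Vertex Models}

Let $f$ be a form of degree $d$ on $\CC^k$. We use the same letter for the
associated symmetric $d$-linear form, with entries $f_{a_1\dots a_d}$.
For a $d$-regular multigraph $G$ put
$$
Z_G(f):=\sum_{a:E(G)\to\{1,\dots,k\}}\ \prod_{v}f_{a(e_1)\dots a(e_d)},
$$
where $e_1,\dots,e_d$ are the edges at $v$, a loop being listed twice.

We call a form $f\ne0$ on $\CC^2$ a {\em Lee--Yang form} if
$W(u):=f(1,-iu)$ is a real polynomial with only real zeros. Then $Z_G(f)$
is real, and the form $\bar f$ with conjugate coefficients satisfies
\begin{equation}\label{sym}
\bar f(\xi_1,\xi_2)=f(\xi_1,-\xi_2).
\end{equation}
Let $[\ ,\ ]$ be the Hermitian form with
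$[\xi,\xi]=\Re(\xi_1\bar\xi_2)$, and let $K=\{\xi:[\xi,\xi]>0\}$.
The coordinate $u=i\xi_2/\xi_1$ maps $K$ onto the upper half-plane.
The Grace--Walsh--Szeg\H o theorem says that a symmetric multi-affine
polynomial has no zero in a power of a half-plane if it has none on the
diagonal. Therefore
\begin{equation}\label{gws}
f(\xi^{(1)},\dots,\xi^{(d)})\ne0
\quad\text{for }\xi^{(1)},\dots,\xi^{(d)}\in K.
\end{equation}
We identify covectors with vectors by the bilinear dot product. A vector
$\eta\notin\overline K$ is orthogonal to $(\eta_2,-\eta_1)\in K$, so
(\ref{gws}) gives
\begin{equation}\label{dual}
f(\,\cdot\,,\xi^{(2)},\dots,\xi^{(d)})\in\overline K\setminus\{0\}
\quad\text{for }\xi^{(2)},\dots,\xi^{(d)}\in K.
\end{equation}

For complex $\vp$ let $e=e(\vp)=(\cos\vp,\sin\vp)$ and
$e'=(-\sin\vp,\cos\vp)$. Then $u=i\tan\vp$, and the strip
$0<\Re\vp<\pi/2$ corresponds to the upper half-plane. Put
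$$
F_j(\vp):=f(e,\dots,e,e',\dots,e')\quad(j\text{ copies of }e'),
\qquad F:=F_0 .
$$
We have $F(-\bar\vp)=\overline{F(\vp)}$, $F'=dF_1$ and
$F''=d(d-1)F_2-dF$.

The map $\xi\mapsto f(\,\cdot\,,\xi,\dots,\xi)$ induces a rational map $T$
of the variable $u$, the {\em tree recursion}. It sends $e$ to $Fe+F_1e'$.
Hence a point with $F(\vp)\neq0$ is fixed by $T$ exactly when $F'(\vp)=0$,
and its multiplier is then
\begin{equation}\label{mult}
\lambda=1+\frac{F''}{dF}=(d-1)\delta,\qquad\text{where }\delta:=\frac{F_2}{F}.
\end{equation}
Suppose that $F$ is not constant, $F(\vp_0)\ne0$ and $F'(\vp_0)=0$.
We call $\vp_0$ an {\em interior saddle} if $0<\Re\vp_0<\pi/2$, and a
{\em parabolic saddle} if $\Re\vp_0=0$ and $\lambda=1$.

\begin{lemma}\label{le21}
Let $f$ be a Lee--Yang form with an interior or parabolic saddle.

(1) If $\xi\in K$ then $f(\,\cdot\,,\xi,\dots,\xi)\in K$. An interior saddle
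is unique, and satisfies $|\lambda|\le1$ and $\lambda\ne1$.

(2) The coefficients in $F(\vp)=\sum_kc_ke^{ik\vp}$ are real, and both
positive and negative frequencies $k$ occur.
\end{lemma}

\paragraph{Proof.}
(1) By (\ref{dual}), $T$ maps the upper half-plane into its closure.
The saddle prevents $T$ from being a constant on the boundary, so $T$ maps
the half-plane into itself. It is not the identity, because
$F_1\not\equiv0$. The other claims follow from the Schwarz lemma.

(2) Reality follows from $F(-\bar\vp)=\overline{F(\vp)}$. Let $k_0$ be the
lowest frequency and $w=e^{2i\vp}$. Then $F$ is a constant multiple of
$e^{ik_0\vp}\prod_j(w-w_j)$. The $w_j$ are real, since $F\ne0$ for
$0<|\Re\vp|<\pi/2$. If $k_0\ge0$, then
$$
\frac{F'}{2iwF}=\frac{k_0}{2w}+\sum_j\frac1{w-w_j}
$$
is a nonzero sum of partial fractions with real poles and positive
residues. Its zeros are real and simple, which excludes both kinds of
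saddle. Replacing $\vp$ by $-\vp$ handles the highest frequency.
\done

A {\em Lee--Yang family} is a family of forms $f_x$, with coefficients
entire in $x$, such that for each real $x$ the form $f_x$ is a Lee--Yang
form and
\begin{equation}\label{hb}
\Im\frac{\partial_xW_x(u)}{W_x(u)}>0\quad\text{for }\Im u>0 .
\end{equation}
We write $Z(x)=Z_G(x)=Z_G(f_x)$. The {\em bulk} $\sB$ is the set of real $x$
for which $f_x$ has an interior saddle $\vp_+(x)$. Since $\lambda\neq1$, the
set $\sB$ is open, and $\vp_+$, $\delta$, $\lambda$ and
$\Lambda(x):=F(\vp_+(x),x)$ are analytic on it. Define
$$
\rho(x):=\frac1\pi\Im\frac{\Lambda'(x)}{\Lambda(x)}\quad(x\in\sB),
\qquad\rho(x):=0\quad(x\notin\sB).
$$
At a saddle $\Lambda'/\Lambda=\partial_xW_x/W_x$, so $\rho>0$ on $\sB$.
A real number $x_e$ is a {\em regular edge} if $f_{x_e}$ has a parabolic
saddle $\vp_e$ at which $\partial_\vp^3\log F$ and
$\partial_\vp\partial_x\log F$ are both nonzero.

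\begin{lemma}\label{le22}
The functions (\ref{ising}) and (\ref{match}) come from Lee--Yang families.

(1) For the matching polynomial, $\sB=(-2\sqrt{d-1},2\sqrt{d-1})$, both
endpoints are regular edges, and on $\sB$
$$
\rho(x)=\frac{d\sqrt{4(d-1)-x^2}}{2\pi(d^2-x^2)} .
$$

(2) For the Ising model let $\theta=\tanh\beta$, and define $\beta_c$ by
$\tanh\beta_c=1/(d-1)$. If $\beta>\beta_c$ then $\sB=\RR$.
If $\beta\le\beta_c$ then $\sB=(x_e,\pi-x_e)+\pi\ZZ$, where
$$
x_e=\max_{0\le t<\pi/2}\chi(t),\qquad
\chi(t)=t-(d-1)\arctan(\theta\tan t).
$$
For $\beta<\beta_c$ the endpoints of $\sB$ are regular edges.
\end{lemma}

\paragraph{Proof.}
We use the following observation. If $\partial_\vp\partial_x\log F\ne0$ at a
parabolic saddle, the fixed point equation locally defines $x$ as a function
of $\vp$. This function has a critical point at $\vp_e$, which is
nondegenerate exactly when $\partial_\vp^3\log F\ne0$.

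(1) Take $f_x=x\xi_1^d-id\,\xi_1^{d-1}\xi_2$. The edges with label $2$ must
form a matching, and each has weight $-1$, which gives (\ref{match}).
Here $W_x=x-du$ and $T(u)=1/(x-(d-1)u)$. The function
$\partial_xW_x/W_x=1/(x-du)$ satisfies (\ref{hb}) and has nonzero derivative
in $u$. The fixed point equation is $x=1/u+(d-1)u$, whose right side has
nondegenerate critical points at $u=\pm(d-1)^{-1/2}$. These lie in
$(-1,1)$, which corresponds to $\Re\vp=0$. All the claims follow.

(2) Let $v_\pm=(\sqrt{\cosh\beta},\pm\sqrt{\sinh\beta})$ and
$f_x=e^{ix}(v_+\cdot\xi)^d+e^{-ix}(v_-\cdot\xi)^d$. Since
$v_\sigma\cdot v_{\sigma'}=e^{\beta\sigma\sigma'}$, we get (\ref{ising}).
The variable $r=(1+i\sqrt\theta u)/(1-i\sqrt\theta u)$ ranges over the unit
disc when $\Im u>0$. There $W_x\ne0$, and
$$
\frac{\partial_xW_x}{W_x}=i\,\frac{1-e^{-2ix}r^d}{1+e^{-2ix}r^d},
\qquad
T:\ r\mapsto\frac{e^{-2\beta}+y}{1+e^{-2\beta}y},\quad y=e^{-2ix}r^{d-1}.
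$$
The first formula gives (\ref{hb}), and its right side has nonzero
derivative in $r$ on $|r|=1$.

Write $y=e^{-2it}$ at a fixed point on the unit circle. Then
$u=-\sqrt\theta\tan t$ and $x\equiv\chi(t)\pmod\pi$, and the multiplier is
$$
1-\chi'(t)=\frac{(d-1)\theta}{\cos^2t+\theta^2\sin^2t}.
$$
This is even in $t$ and has positive derivative on $(0,\pi/2)$. By the
Denjoy--Wolff theorem, $T$ has a fixed point in the disc exactly when it
has no boundary fixed point of multiplier at most $1$. This determines
$\sB$. If $\beta<\beta_c$, the multiplier equals $1$ at a point
$t_e\in(0,\pi/2)$, and $\chi''(t_e)\ne0$. We have $|u|<1$ there, because the
multiplier is $d-1$ when $\theta\tan^2t=1$. Finally $F\ne0$ at this fixed
point, since $F_1=0$ and $\nabla f_x$ vanishes only at the origin.
\done

\section{A Two-Copy Inequality}

In this section $f$ is a Lee--Yang form with an interior or parabolic saddle
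$\vp_0=\alpha_0+iy_0$, and $M=|F(\vp_0)|$. We study
$$
N(s,\vp):=\sum_{j=0}^d\binom dj\cos^{d-j}s\,\sin^js\,|F_j(\vp)|^2,
\qquad0\le s\le\frac\pi4 .
$$
For a $2\times2$ matrix $X$ put
$$
P(X):=\sum_{a,b\in\{1,2\}^d}f_a\bar f_b\prod_{j=1}^dX_{a_jb_j},
\qquad Y_{ab}(X):=\frac1d\,\frac{\partial P}{\partial X_{ab}} .
$$
Then $N(s,\vp)=P(X)$ for $X=\cos s\;ee^*+\sin s\;e'e'^*$.
We give Hermitian matrices the real coordinates
$$
X=\begin{pmatrix}X_0+X_1&X_2-iX_3\\X_2+iX_3&X_0-X_1\end{pmatrix},
\qquad\det X=X_0^2-X_1^2-X_2^2-X_3^2 .
$$
If $X$ is Hermitian then so is $Y$, and along a path of Hermitian matrices
\begin{equation}\label{dP}
\dot P=2d\,(Y_0\dot X_0+Y_1\dot X_1+Y_2\dot X_2-Y_3\dot X_3).
\end{equation}

\begin{lemma}\label{le31}
There is a polynomial $\gamma(X)$ such that $Y_2=\gamma X_2$. If $X$ is
positive definite, then $\gamma\ge0$ and $\det Y\le\gamma^2\det X$.
\end{lemma}

\paragraph{Proof.}
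The involution $X\mapsto J\bar XJ$, with $J={\rm diag}(1,-1)$, changes only
the sign of $X_2$. By (\ref{sym}) it commutes with $X\mapsto Y$. So $Y_2$ is
odd in $X_2$ and $\det Y$ is even. This defines $\gamma$, and by continuity
it is enough to prove the inequalities when $X_2>0$.

Call a basis $v,w$ of $\CC^2$ {\em adapted} if $[v,v]=1$, $[w,w]=-1$ and
$[v,w]=0$. Such a basis has $|\det(v,w)|=2$. After scaling $X$,
simultaneous diagonalization gives an adapted basis with
$X=vv^*+r\,ww^*$. Then $X_2=1-r$ and $\det X=4r$, so $0<r<1$.
For $\zeta=(\zeta_2,\dots,\zeta_d)$ in the unit polydisc put
$$
\eta(\zeta)=f(\,\cdot\,,v+\zeta_2w,\dots,v+\zeta_dw).
$$
By Lemma~\ref{le21} we have $\eta(0)\in K$. Choose an adapted basis
$\hat v,\hat w$ with $\hat v$ proportional to $\eta(0)$, and write
$\eta=a(\zeta)\hat v+b(\zeta)\hat w$. By (\ref{dual}), $a\ne0$ and
$|b/a|\le1$ on the polydisc. Also $b(0)=0$. The Schwarz lemma, applied on
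complex lines through the origin, gives $|b|^2\le r|a|^2$ on the torus
$|\zeta_2|=\dots=|\zeta_d|=\sqrt r$.

Let $\langle\ \rangle$ denote the mean over this torus. For each $j$ we
have $X=\langle(v+\zeta_jw)(v+\zeta_jw)^*\rangle$, and so
$Y=\langle\eta\eta^*\rangle$. It follows that
$$
Y_2=\langle|a|^2\rangle-\langle|b|^2\rangle>0,\qquad
\det Y\le4\langle|a|^2\rangle\langle|b|^2\rangle .
$$
The function $4r/(1-r)^2$ increases on $[0,1)$. Hence
$\det Y/Y_2^2\le4r/(1-r)^2=\det X/X_2^2$.
\done

\begin{lemma}\label{le32}
Let $0\le s<\pi/4$ and $y\in\RR$. Then $N(s,\alpha+iy)$ is a nonconstant
polynomial in $t=\cos2\alpha$, whose zeros are real and lie outside
$(-1,1)$. In particular it is strictly log-concave on $(-1,1)$.
\end{lemma}

\paragraph{Proof.}
For $\ep\in\{\pm1\}^d$ write $k(\ep)=\sum_j\ep_j$. We have
$f(e(\vp_1),\dots,e(\vp_d))=\sum_\ep\hat c_\ep e^{i\sum\ep_j\vp_j}$, where
$\hat c_\ep$ is a positive multiple of $c_{k(\ep)}$. Consequently
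$$
N=\sum_{\ep,\ep'}\hat c_\ep\hat c_{\ep'}\,
e^{i\alpha(k(\ep)-k(\ep'))-y(k(\ep)+k(\ep'))}
\prod_j(\cos s+\ep_j\ep_j'\sin s).
$$
This is even and $\pi$-periodic in $\alpha$, so it is a polynomial in $t$.
The terms of highest frequency all have one sign, so it is not constant.

Let $R(\vp)$ be the rotation matrix with columns $e,e'$. The continuation
of $N$ to complex $\alpha=\alpha_1+i\alpha_2$ is $P(X)$, where
$$
X=R(iy+i\alpha_2)\,
\Big(R(\alpha_1)\,{\rm diag}(\cos s,\sin s)\,R(-\alpha_1)\Big)\,
R(iy-i\alpha_2).
$$
The outer factors preserve $[\ ,\ ]$. If $0<\alpha_1<\pi/2$, the middle
factor has positive entries, so it maps $\overline K\setminus\{0\}$ into $K$.
Since $W$ has only real zeros, we can factor
$\bar f(\xi)=\prod_j(v_j\cdot\xi)$ with $v_j\in\partial K\setminus\{0\}$.
Then $P(X)=f(Xv_1,\dots,Xv_d)\ne0$ by (\ref{gws}). Finally, $\cos2\alpha$
maps this strip onto the complement of $(-\infty,-1]\cup[1,\infty)$.
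\done

\begin{theorem}\label{th31}
(1) For real $\alpha$ we have $|F(\alpha+iy_0)|\le M$, with equality only
when $\alpha\equiv\pm\alpha_0\pmod\pi$.

(2) For each $0<s\le\pi/4$ there is a real $y$ such that
$\max_\alpha N(s,\alpha+iy)<M^2$.
\end{theorem}

\paragraph{Proof.}
(1) Put $t_0=\cos2\alpha_0$. The polynomial $N(0,\alpha+iy_0)=|F|^2$ has zero
derivative in $t$ at $t_0$. For an interior saddle this is because
$F'(\vp_0)=0$. For a parabolic saddle it is because $|F|^2=M^2+O(\alpha^3)$.
By Lemma~\ref{le32} the second derivative of its logarithm is at most $-c$
on $(-1,1)$. Thus on the line $\Im\vp=y_0$ we have
\begin{equation}\label{quad}
|F|^2\le M^2-c(t-t_0)^2 .
\end{equation}

(2) Put
$$
\Psi(s):=\min_y\max_\alpha N(s,\alpha+iy).
$$
We have $N\ge2^{-d/2}|F|^2$. By Lemma~\ref{le21}(2) the inner maximum
therefore tends to infinity with $|y|$, uniformly in $s$. So the minimum is
attained and $\Psi$ is continuous. We show that $\Psi(s)<M^2$ for small
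$s>0$, and that $\Psi$ is non-increasing.

On $\Im\vp=y_0$, for either kind of saddle, $|F_1|=O(|t-t_0|)$ and
$|F_2|^2=|\delta|^2M^2+O(|t-t_0|)$. Together with (\ref{quad}) this gives
$$
N\le M^2-\frac d2\big(1-(d-1)|\delta|^2\big)M^2s^2-c(t-t_0)^2
+O\big(s^3+s(t-t_0)^2\big).
$$
Since $(d-1)|\delta|^2\le1/(d-1)<1$, the first claim follows.

Now fix $0<s<\pi/4$, a minimizing $y$, and a maximizing $\alpha$.
By Lemma~\ref{le32} the maximizing value of $t$ is unique. Hence
$\max_\alpha N$ is differentiable in $s$ and $y$, and its derivatives are
those of $N$ at the maximizer. At our point we thus have
\begin{equation}\label{crit}
\partial_yN=0,\qquad\partial_\alpha N=0,\qquad t\,\partial_tN\ge0 .
\end{equation}
The last condition allows for a maximum at $t=\pm1$. Let
$p=\frac12(\cos s+\sin s)$ and $q=\frac12(\cos s-\sin s)$, so that $p>q>0$.
The matrix $X$ with $N=P(X)$ is positive definite, with coordinates
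$$
(X_0,X_3)=p\,(\cosh2y,\sinh2y),\qquad(X_1,X_2)=q\,(\cos2\alpha,\sin2\alpha).
$$
By (\ref{dP}), the first two conditions in (\ref{crit}) say that
$$
(Y_0,Y_3)=\hat p\,(\cosh2y,\sinh2y),\qquad
(Y_1,Y_2)=\hat q\,(\cos2\alpha,\sin2\alpha)
$$
for some real $\hat p,\hat q$. From (\ref{dP}) and $Y_2=\gamma X_2$ we also
get $\partial_tN=2dq\,(Y_1-\gamma qt)$, first for $|t|<1$ and then for
$|t|\le1$ by continuity. The third condition now gives
$$
\hat q=Y_1\cos2\alpha+Y_2\sin2\alpha=\gamma q+t(Y_1-\gamma qt)\ge\gamma q\ge0 .
$$
By Lemma~\ref{le31},
$$
\hat p^2-\hat q^2\le\gamma^2(p^2-q^2)\le\frac{\hat q^2}{q^2}(p^2-q^2).
$$
Therefore $\hat pq\le\hat qp$, and
$\partial_sN=2d(\hat pq-\hat qp)\le0$. Keeping $y$ fixed while $s$ increases
shows that the upper right derivative of $\Psi$ is at most $0$ throughout
$(0,\pi/4)$. A continuous function with this property is non-increasing.
\done

\section{Asymptotics of the Partition Function}

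Fix a Lee--Yang family. We work in the configuration model, in which $d$
half-edges at each vertex are paired uniformly at random. Let $C_\ell$ be
the number of cycles of length $\ell$. The $C_\ell$ converge jointly, in
distribution and with all moments, to independent Poisson variables
$\Pi_\ell$ with means $\nu_\ell=(d-1)^\ell/(2\ell)$. Conditioned on
$C_1=C_2=0$, the graph is a uniformly random simple $d$-regular graph.
See \cite{Wo} for these facts. The conditioning event has probability
bounded below, so statements holding with high probability, and $O_P$
bounds, carry over to the simple graph.

For $\bj=(j_1,\dots,j_L)$, let $C_\bj$ count the ordered families of
vertex-disjoint cycles consisting of $j_1$ cycles of length $1$, then $j_2$
of length $2$, and so on. Put
$\kappa_m=2^mm!/(2m-1)!!=\sqrt{\pi m}\,(1+O(1/m))$. A tilde marks a quantity
belonging to a second parameter $\tilde x$ and a second angle $\tilde\vp$.

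\begin{lemma}\label{le41}
Let $H=\big(\begin{smallmatrix}F_0&F_1\\F_1&F_2\end{smallmatrix}\big)$,
$r=\sum\ell j_\ell$, and
$Q=\sum_j\binom dj\cos^{d-j}s\,\sin^js\,F_j\tilde F_j$. Then
\begin{align}
\EE[Z(x)C_\bj]&=\EE[C_\bj]\,\frac{\kappa_{m-r}}\pi\int_{-\pi/2}^{\pi/2}
F^{n-r}\prod_\ell({\rm tr}\,H^\ell)^{j_\ell}\,d\vp,\label{m1}\\
\EE[Z(x)Z(\tilde x)]&=\frac{(m+1)\kappa_m}{\pi^2}\int_{-\pi/4}^{\pi/4}
\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}
Q^n\,d\vp\,d\tilde\vp\;\cos2s\,ds.\label{m2}
\end{align}
\end{lemma}

\paragraph{Proof.}
Wick's formula gives $\EE Z_G(f)=\EE[f(\xi)^n]/(2m-1)!!$ for a form on
$\CC^k$, where $\xi$ is a standard Gaussian vector in $\RR^k$. The radial
moment $\EE|\xi|^{2m}$ equals $2^mm!$ for $k=2$ and $2^m(m+1)!$ for $k=4$.

For (\ref{m1}), condition on the pairs forming one family of cycles.
The other $2(m-r)$ half-edges are still uniformly paired. A cycle of length
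$\ell$ acts as a single tensor with $(d-2)\ell$ slots, and its value when
every slot is filled with $e(\vp)$ is ${\rm tr}\,H^\ell$.

For (\ref{m2}), use $Z_G(f)Z_G(\tilde f)=Z_G(f\otimes\tilde f)$, where
$f\otimes\tilde f$ is a form on $2\times2$ matrices. Its value at
$\cos s\;e\tilde e^T+\sin s\;e'\tilde e'^T$ is $Q$. This matrix is $p$ times
a rotation with angle $\vp-\tilde\vp$, plus $q$ times a reflection with angle
$\vp+\tilde\vp$, where $p,q$ are as in \S3. These are Hopf coordinates on
the unit sphere of $\RR^4$. The uniform measure is obtained from uniform
angles and the density $4pq=\cos2s$ on $|s|\le\pi/4$.
\done

We use the saddle point method in the following standard form. Let
$\Phi(v)$ and $g(v)$ be holomorphic near $0\in\CC^k$, and holomorphic in some
parameters. Suppose that at a base value of the parameters $\Phi'(0)=0$ and
$\Re\Phi''(0)$ is negative definite. Then for each small real cube $B$
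centered at $0$, as $\Omega\to\infty$,
\begin{equation}\label{sp}
\int_Bg\,e^{\Omega\Phi}dv=\Big(\frac{2\pi}\Omega\Big)^{k/2}
\frac{e^{\Omega\Phi(v_0)}}{\sqrt{\det(-\Phi''(v_0))}}
\Big(g(v_0)+O(\Omega^{-1})\Big),
\end{equation}
uniformly in a complex neighborhood of the base value. Here $v_0$ is the
critical point near $0$. (Translate $B$ by $v_0$ and apply Laplace's method.
The side faces contribute an exponentially smaller amount.)

Near $\sB$ define
$$
E(x)=E_+(x):=\Lambda(x)^n(1-\lambda(x))^{-1/2},\qquad
E_-(x):=\overline{E(\bar x)},
$$
with the principal square root. Likewise let $\delta_+=\delta$ and
$\delta_-(x)=\overline{\delta(\bar x)}$. The quantities with a minus sign
belong to the critical point $\vp_-(x)=-\overline{\vp_+(\bar x)}$.

\begin{lemma}\label{le42}
Each $x_0\in\sB$ is the center of a complex disc on which
\begin{equation}\label{cov}
\EE[Z(x)Z(\tilde x)]=\sum_{\ep,\ep'=\pm}
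b_{\ep\ep'}(x,\tilde x)E_\ep(x)E_{\ep'}(\tilde x),\qquad
\EE[Z(x)C_\bj]=\sum_{\ep=\pm}b_\ep(x)E_\ep(x),
\end{equation}
with holomorphic coefficients satisfying, uniformly,
$$
b_{\ep\ep'}=\big(1-(d-1)\delta_\ep(x)\delta_{\ep'}(\tilde x)\big)^{-1/2}+O(1/n),
\qquad
b_\ep=\prod_\ell\big(\nu_\ell(1+\delta_\ep^\ell)\big)^{j_\ell}+o(1).
$$
\end{lemma}

\paragraph{Proof.}
Since $dn$ is even, the integrands in Lemma~\ref{le41} are entire and
$\pi$-periodic in the angles. The contours may therefore be moved
vertically, by amounts depending on $s$. First take $x=\tilde x=x_0$.
The Cauchy--Schwarz inequality gives
$$
|Q|^2\le N(|s|,\vp)\,N(|s|,\tilde\vp).
$$
Fix a small $s_0>0$. For $|s|\ge s_0$, Theorem~\ref{th31}(2) and compactness
give contours, drawn from a finite set of horizontal lines, on which
$|Q|\le(1-c)M^2$. For $|s|\le s_0$ use the line of height $y_0$.
By Theorem~\ref{th31}(1) the same bound holds there outside small cubes
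about the four points $(\vp_\ep,\vp_{\ep'},0)$. Each of these is a critical
point of $Q$, at which $\log Q$ has Hessian
$$
-d\;{\rm diag}\big(1-\lambda,\ 1-\tilde\lambda,\ 1-(d-1)\delta\tilde\delta\big).
$$
By Lemma~\ref{le21} its real part is negative definite.

Keep these contours for $x,\tilde x$ in a small disc about $x_0$, and apply
(\ref{sp}) to each cube. The constants combine to
$(m+1)\kappa_m\pi^{-2}(\pi/m)^{3/2}=1+O(1/n)$. If the disc is small enough,
the rest of the integral is exponentially smaller than
$E_+(x)E_+(\tilde x)$, and we include it in $b_{++}$.

The integral (\ref{m1}) is treated in the same way. At a saddle
$H=F\,{\rm diag}(1,\delta)$, and $\EE C_\bj\to\prod\nu_\ell^{j_\ell}$.
\done

For $|\delta|\le1/(d-1)$ define the cycle factor
$$
\Xi_L(\delta;C):=\prod_{\ell\le L}(1+\delta^\ell)^{C_\ell}
e^{-\nu_\ell\delta^\ell}.
$$
With $\Pi$ in place of $C$, its logarithm is a partial sum of
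$$
\sum_\ell(\Pi_\ell-\nu_\ell)\log(1+\delta^\ell)
+\sum_\ell\nu_\ell\big(\log(1+\delta^\ell)-\delta^\ell\big).
$$
Since $\EE|\Pi_\ell-\nu_\ell|\le(d-1)^{\ell/2}$, both series almost surely
converge uniformly on $|\delta|\le1/(d-1)$. The limit $\Xi(\delta)$ of
$\Xi_L(\delta;\Pi)$ is thus continuous and has no zeros on that disc.

\begin{lemma}\label{le43}
Let $|\delta|\le1/(d-1)$, and let $V_n$ be complex functions of the random
pairing with
$$
\EE|V_n|^2\to(1-(d-1)|\delta|^2)^{-1/2},\qquad
\EE[V_nC_\bj]\to\prod_\ell\big(\nu_\ell(1+\delta^\ell)\big)^{j_\ell}
\ \text{ for all }\bj .
$$
Then $V_n-\Xi_L(\delta;C)\to0$ in probability, as $n\to\infty$ and then
$L\to\infty$.
\end{lemma}

\paragraph{Proof.}
The variable $C_\bj$ is at most the product of falling factorials
$\prod(C_\ell)_{j_\ell}$. The two agree unless two cycles of length at most
$L$ meet, which has probability $O(1/n)$. So their difference tends to $0$ in
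$L^2$. The martingale $\Xi_L(\delta;\Pi)$ has second moment
$\exp\sum_{\ell\le L}\nu_\ell|\delta|^{2\ell}$, so it converges in $L^2$.
The two limits in the hypothesis are then $\EE|\Xi|^2$ and
$\EE[\Xi\prod(\Pi_\ell)_{j_\ell}]$. Expanding the square, we obtain
$$
\EE|V_n-U(C_1,\dots,C_L)|^2\to\EE|\Xi-U(\Pi_1,\dots,\Pi_L)|^2
$$
for every polynomial $U$. Polynomials are dense in $L^2$ of a Poisson law,
so we may take $U(\Pi)$ close to $\Xi_L(\delta;\Pi)$. It remains to note that
$U(C)-\Xi_L(\delta;C)$ converges in distribution to
$U(\Pi)-\Xi_L(\delta;\Pi)$.
\done

To control all the zeros at once, we remove the oscillation from $Z$ by
variation of constants. Put
$$
\sD g:=\frac{E_-g'-E_-'g}{E_-E_+'-E_-'E_+},\qquad A:=\sD Z .
$$
The denominator is $E_+E_-\Delta$, where
$\Delta=E_+'/E_+-E_-'/E_-=2\pi in\rho+O(1)$. For real $x$ we have
$Z=2\Re(AE)$ and $Z'=2\Re(AE')$. Equivalently,
\begin{equation}\label{voc}
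Z=2\Re(AE),\qquad\Re(A'E)=0 .
\end{equation}

\begin{theorem}\label{th41}
Let $I\subset\sB$ be a compact interval.

(1) We have $\EE\sup_I(|A|^2+|A'|^2)=O(1)$.

(2) We have $\sup_I|A(x)-\Xi_L(\delta(x);C)|\to0$ in probability, as
$n\to\infty$ and then $L\to\infty$. Consequently $\sup_I|A|^{-1}=O_P(1)$.
\end{theorem}

\paragraph{Proof.}
We may assume that $I$ lies inside a small disc as in Lemma~\ref{le42}, on
which $|\Delta|\asymp n$. For a holomorphic function $b$,
\begin{equation}\label{Dact}
\sD(bE_+)=b+\frac{b'}\Delta,\qquad\sD(bE_-)=\frac{E_-}{E_+}\,\frac{b'}\Delta,
\end{equation}
and therefore
\begin{equation}\label{Dact2}
E_+\big(\sD(bE_+)\big)'=\big(b'+(b'/\Delta)'\big)E_+,\qquad
E_+\big(\sD(bE_-)\big)'=\big(-b'+(b'/\Delta)'\big)E_- .
\end{equation}

(1) Call a random holomorphic function $g$ {\em admissible} if
$\EE[g(x)\overline{g(\overline{\tilde x})}]$ has the form of the first sum in
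(\ref{cov}), with holomorphic coefficients bounded uniformly in $n$.
Apply (\ref{Dact}) and (\ref{Dact2}) in the variable $x$, and their
conjugates in $\tilde x$. By Cauchy's estimates, $E_+(\sD g)'$ is admissible
on any smaller disc. Since $|E_+|=|E_-|$ on the real axis, we also find that
$\EE|\sD g|^2$ and $\EE|(\sD g)'|^2$ are bounded on $I$. Sobolev's inequality
then gives $\EE\sup_I|\sD g|^2=O(1)$.

The function $Z$ is admissible, which bounds $A$. Next, $g=iEA'$ is
admissible, and it is real on $I$ by (\ref{voc}). Hence $g=2\Re(E\,\sD g)$
and $|A'|\le2|\sD g|$, which bounds $A'$.

(2) For fixed $x\in I$, (\ref{cov}) and (\ref{Dact}) give
$$
\EE|A(x)|^2=b_{+-}(x,x)+O(1/n),\qquad\EE[A(x)C_\bj]=b_+(x)+O(1/n).
$$
Thus Lemma~\ref{le43} applies at each point. The functions $A$ are
equicontinuous in probability by (1). So are the functions
$\Xi_L(\delta(x);C)$ in the iterated limit, because $\Xi_L(\delta;\Pi)$
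converges uniformly. Using a finite net in $I$ gives the uniform statement.
In particular $A$ converges in distribution, as a continuous function on
$I$, to the nonvanishing function $\Xi(\delta(x))$.
\done

\section{Local Spacings of Zeros}

We come to the main result. By Lemma~\ref{le22} it applies to the matching
polynomial, and to the Ising model at every $\beta>0$.

\begin{theorem}\label{th51}
Let $f_x$ be a Lee--Yang family, let $I\subset\sB$ be a compact interval,
and let $G$ be a uniformly random $d$-regular graph on $n$ vertices.

(1) With high probability all zeros of $Z_G$ in $I$ are simple. Their
normalized spacings satisfy
$$
\max_j|g_j-1|=O_P(1/n).
$$
Uniformly over intervals $J\subset I$, the number of zeros in $J$ is
$n\int_J\rho+O_P(1)$.

(2) With high probability the zeros in $I$ are the solutions of
$\psi(x)\in\frac\pi2+\pi\ZZ$, for a continuous increasing function
$$
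\psi=n\arg\Lambda-\frac12\arg(1-\lambda)
+\sum_{\ell\le L}\Big(C_\ell\arg(1+\delta^\ell)-\nu_\ell\Im(\delta^\ell)\Big)
+R_{n,L}.
$$
Here $\sup_I|R_{n,L}|\to0$ in probability, as $n\to\infty$ and then
$L\to\infty$.
\end{theorem}

\paragraph{Proof.}
By Theorem~\ref{th41}, with high probability $A$ has no zero on $I$.
Let $\psi$ be a continuous argument of $AE$, so that $Z=2|AE|\cos\psi$.
The same theorem gives $\sup_I|A'/A|=O_P(1)$. Hence, uniformly on $I$,
$$
\psi'(x)=\pi n\rho(x)+O_P(1).
$$
Since $\rho$ is bounded below on $I$, we have $\psi'\ge cn$ with high
probability. The zeros are then simple, they are $O(1/n)$ apart, and $\psi$
increases by exactly $\pi$ from one to the next. Integrating $\psi'$ over
$[x_j,x_{j+1}]$, or over $J$, proves (1). Part (2) follows from
Theorem~\ref{th41}(2), after adding a multiple of $2\pi$ to $\psi$.
\done

\section{Edge Behavior and Global Count of Zeros}

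Let $x_e$ be a regular edge with saddle $\vp_e$. Put
$S(\vp,x)=\log(F(\vp,x)/F(\vp_e,x))$, $w=\vp-\vp_e$ and $z=x-x_e$. Since $F$ is
real for real $x$ and imaginary $\vp$, there are nonzero real numbers $a,b$
with
\begin{equation}\label{cubic}
S=i\big(\tfrac13aw^3-bwz\big)+O\big(|w|^4+|w|^2|z|+|w||z|^2\big).
\end{equation}
Set $k=a^{1/3}/b$, with the real cube root. When $z/k$ is small and
positive, the two critical points near $\vp_e$ are
$w=\pm a^{-1/3}\sqrt{z/k}+O(z)$. So $x\in\sB$, and evaluating $\partial_xS$
there gives
\begin{equation}\label{sqrt}
\pi\rho(x)\sim|k|^{-3/2}|x-x_e|^{1/2}.
\end{equation}
Let $0<\tau_1<\tau_2<\cdots$ be the zeros of $\Ai(-\tau)$.

\begin{theorem}\label{th61}
Let $x_e$ be a regular edge of a Lee--Yang family, and let $G$ be a
uniformly random $d$-regular graph on $n$ vertices.

(1) Fix $R>0$ different from every $\tau_j$. With high probability the zeros
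of $Z_G(x_e+k\tau n^{-2/3})$ in $|\tau|\le R$ are real and simple. There is
one for each $\tau_j<R$, and it equals $\tau_j+o_P(1)$.

(2) For each $\varepsilon>0$ there are $R,h_0>0$ such that, for large $n$, the
following holds with probability at least $1-\varepsilon$. In the interval
$Rn^{-2/3}\le(x-x_e)/k\le h_0^2$ all zeros are simple, all normalized
spacings are within $\varepsilon$ of $1$, and the number of zeros in each
subinterval $J$ is within $2$ of $n\int_J\rho$.
\end{theorem}

\paragraph{Proof.}
We first choose contours that serve for both parts. Let
$n^{-1/3}\le h\le h_0$ with $h_0$ small, and put
$$
x=x_e+kh^2\tau,\qquad v=a^{1/3}w=h\omega,\qquad s=h^{3/2}\sigma,
\qquad\Omega=nh^3,
$$
and similarly for the variables with a tilde. Here $\tau,\tilde\tau$ stay in a
bounded subset of $\CC$.

By (\ref{cubic}) there is $r_0>0$ such that, at $x=x_e$ and $v=v_1+iv_2$,
$$
\partial_{v_2}\Re S\le-\tfrac12v_1^2\quad\text{for }
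|v_1|\le r_0,\ \ 0\le v_2\le\tfrac12|v_1| .
$$
By Theorem~\ref{th31}(1), $\Re S<0$ when $w$ is real and $0<|w|\le\pi/2$.
Over one period we use the contour
$$
v_2=\eta\,\big(\min(|v_1|,r_0)-h\big).
$$
We fix $0<\eta\le\frac12$ so small that $\Re S\le-c$ on the part
$|v_1|\ge r_0$. On the part $2h\le|v_1|\le r_0$ we have
$\Re S(\vp,x_e)\le-\eta|v_1|^3/4$. Replacing $x_e$ by $x$ changes $S$ by
$O(h^2|v|)$. Thus $\Re S\le-c|v|^3+Ch^3$ for $|v_1|\le r_0$.

Near $\vp_e$ we have $F_1=O(|v|^2+h^2)$, and $\delta=1/(d-1)$ at the edge.
Let $c_0=\frac d2\big(1-\frac1{d-1}\big)$. For small $v,\tilde v,s$,
\begin{align*}
\log\frac Q{F(\vp_e,x)F(\vp_e,\tilde x)}={}&S+\tilde S
-c_0s^2\big(1+O(|s|+|v|+|\tilde v|+h)\big)\\
&+O\big(|s|(|v|^2+h^2)(|\tilde v|^2+h^2)\big).
\end{align*}
Call the left side $h^3\Phi$. The last error term is at most
$c_0s^2/4+O((|v|+|\tilde v|+h)^8)$. Hence in a small fixed box
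$|v|,|\tilde v|\le r_1$, $|s|\le s_0$, we have on the contours
\begin{equation}\label{dom}
\Re\Phi\le C-c\,\big(|\omega|^3+|\tilde\omega|^3+\sigma^2\big).
\end{equation}
If $s_0$ and then $h_0$ are small, the part of (\ref{m2}) outside this box is
$O(e^{-cn})$ times $|F(\vp_e,x)F(\vp_e,\tilde x)|^n$. For $|s|\le s_0$ this
follows by continuity from $s=0$. For $|s|\ge s_0$ we use instead the
contours of Theorem~\ref{th31}(2).

In the variable $\omega$ our contour lies along
$\Gamma=\{\alpha+i\eta(|\alpha|-1):\alpha\in\RR\}$. On compact sets $\Phi$ is
holomorphic in all the variables and in $\sqrt h$, and
\begin{equation}\label{Phi}
\Phi=i\big(\tfrac13\omega^3-\omega\tau\big)
+i\big(\tfrac13\tilde\omega^3-\tilde\omega\tilde\tau\big)-c_0\sigma^2+O(h).
\end{equation}

(1) Take $h=n^{-1/3}$, so that $\Omega=1$, and put
$$
\sZ(\tau)=\frac{|a|^{1/3}}{\sqrt{2\pi d}\;n^{1/6}}\,\frac{Z(x)}{F(\vp_e,x)^n}.
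$$
We have $\int_\Gamma e^{i(\omega^3/3-\omega\tau)}d\omega=2\pi\Ai(-\tau)$.
By (\ref{dom}) and (\ref{Phi}), dominated convergence applies in
(\ref{m2}), and likewise in (\ref{m1}). It gives, locally uniformly,
\begin{align*}
\EE[\sZ(\tau)\sZ(\tilde\tau)]&\to
\big(1-\tfrac1{d-1}\big)^{-1/2}\Ai(-\tau)\Ai(-\tilde\tau),\\
\EE[\sZ(\tau)C_\bj]&\to
\Ai(-\tau)\prod_\ell\big(\nu_\ell(1+(d-1)^{-\ell})\big)^{j_\ell}.
\end{align*}
By Lemma~\ref{le43}, $V_n=\sZ(0)/\Ai(0)$ converges in distribution to
$\Xi(\frac1{d-1})>0$. The first limit shows that
$\EE|\sZ(\tau)-V_n\Ai(-\tau)|^2\to0$ locally uniformly on $\CC$. By the mean
value inequality, $\sZ(\tau)/V_n\to\Ai(-\tau)$ in probability, uniformly on
compact sets. Now apply Rouch\'e's theorem. The resulting simple zeros are
real, because $\sZ$ is real on the real axis.

(2) Now let $\sqrt R\,n^{-1/3}\le h\le h_0$, so that $\Omega\ge R^{3/2}$, and let
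$\tau,\tilde\tau$ lie in a small fixed disc about $1$. On $\Gamma$ we have
$$
\Re\,i\big(\tfrac13\omega^3-\omega\big)
\le-\tfrac12\eta\,(|\alpha|-1)^2(|\alpha|+1).
$$
So (\ref{sp}) applies at the four points $(\pm1,\pm1,0)$, with large
parameter $\Omega$, and with parameters $(\tau,\tilde\tau,\sqrt h)$ near
$(1,1,0)$. By (\ref{dom}) and (\ref{Phi}), the rest of the integral has
relative size $O(e^{-c\Omega})$. The critical points are again
$(\vp_\ep(x),\vp_{\ep'}(\tilde x),0)$, so the main terms are those of
Lemma~\ref{le42}. Since $\delta_\pm=1/(d-1)+O(h)$, the first formula in
(\ref{cov}) holds on this disc with
$$
b_{\ep\ep'}=\big(1-\tfrac1{d-1}\big)^{-1/2}+O(h+\Omega^{-1}).
$$

The operator $\sD$ is unchanged if derivatives are taken in $\tau$. In that
variable $\Delta=\Omega(\pm2i\sqrt\tau+O(h))+O(1)$. For large $R$ it follows
that $|\Delta|\asymp\Omega$, and that in the variable $x$ we have
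$\Im(E'/E)=\pi n\rho\,(1+O(1/\Omega))>0$ on the real axis. The constant part of
$b_{\ep\ep'}$ contributes nothing in (\ref{Dact2}). Therefore
$\EE|\partial_\tau A|^2=O(h+\Omega^{-1})$ at $\tau=1$. The total variation of
$A$ over the interval in the statement thus has expectation at most
$$
C\int_{\sqrt Rn^{-1/3}}^{h_0}\Big(h+\frac1{nh^3}\Big)^{1/2}\frac{dh}h
=O\big(h_0^{1/2}+R^{-3/4}\big).
$$

The endpoint $x_e+kh_0^2$ lies in $\sB$. There $A$ converges in distribution
to a value of $\Xi$, and $\min_\delta|\Xi(\delta)|$ is a positive random
variable which does not depend on $h_0$. Assume $\varepsilon<1$, and take
$h_0$ small and $R$ large. Then, with probability at least $1-\varepsilon$ for
large $n$, the function $A$ has no zero on the interval and its argument
varies by less than $\varepsilon$. Moreover $1-\lambda$ is analytic in $h$ with
a simple zero at $h=0$, so its argument varies by $O(h_0)$. Hence every
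increment of $\psi=\arg(AE)$ is within $2\varepsilon$ of the corresponding
increment of $\pi n\int\rho$.

At a zero of $Z$, (\ref{voc}) shows that $A'/A$ is real, so
$\psi'=\Im(E'/E)>0$ there. The zeros are therefore simple. Also $\psi$ can
cross a level in $\frac\pi2+\pi\ZZ$ only upward, and hence at most once.
So $\psi$ increases by $\pi$ between consecutive zeros, and (2) follows.
\done

For the two basic models we can now account for every zero.

\begin{theorem}\label{th62}
Let $G$ be a uniformly random $d$-regular graph on $n$ vertices. Let $Z_G$
be its matching polynomial, or its Ising partition function at any
$\beta\ne\beta_c$.

(1) With high probability all zeros of $Z_G$ are simple.

(2) We have
$$
\sup_J\Big|\#\{\text{zeros in }J\}-n\int_J\rho\,\Big|=O_P(1),
$$
where $J$ runs over all intervals, contained in $[0,\pi]$ in the Ising case.

(3) For fixed $j$, the $j$-th largest zero of the matching polynomial is
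$$
2\sqrt{d-1}-\Big(\frac{(d-2)^2}{d\,(d-1)^{1/4}}\Big)^{2/3}\,
\frac{\tau_j+o_P(1)}{n^{2/3}} .
$$
For $\beta<\beta_c$, the $j$-th positive zero of the Ising partition function
is $x_e+k(\tau_j+o_P(1))n^{-2/3}$, where $k>0$ is determined by (\ref{sqrt}).
\end{theorem}

\paragraph{Proof.}
All zeros lie in the closure of $\sB$. For the matching polynomial this is
the theorem of Heilmann and Lieb \cite{HL} that the zeros are real and of
modulus at most $2\sqrt{d-1}$. The Ising zeros are real by \cite{LY}. For
$\beta<\beta_c$, Peters and Regts \cite[Theorem A]{PR} proved that no graph of
maximum degree at most $d$ has a zero with $|x|<x_e$. Their threshold is the
parameter at which the tree recursion has a parabolic fixed point, which is
the number $x_e$ of Lemma~\ref{le22}.

By Lemma~\ref{le22}, the closure of $\sB$ (taken modulo $\pi$ in the Ising
case) has either two regular edges or no endpoints. Given $\varepsilon>0$,
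cover it by the two ranges of Theorem~\ref{th61} at each edge, together with
one compact subinterval of $\sB$. Theorems~\ref{th51} and~\ref{th61} then give
(1) and (2), since $\varepsilon$ is arbitrary. Part (3) follows from
Theorem~\ref{th61}(1) and (\ref{sqrt}).
\done

\section{Concluding Remarks}

(1) At $\beta=\beta_c$ the bulk is $\RR\setminus\pi\ZZ$, and
Theorem~\ref{th51} applies on all of it. At $x=0$ three critical points of
$F$ merge. We expect the zeros there to follow those of
$\int e^{-w^4}\cos(w\tau)\,dw$ on the scale $n^{-3/4}$, and
Theorem~\ref{th62}(1),(2) to remain true. We have not proved this.

(2) The results of \S3 use only the real-rootedness of $W$ and the existence
of a saddle. Other Lee--Yang families include $W_x(u)=u^j(x-u)$ for
$0\le j<d$. These enumerate, with signs, the spanning subgraphs in which
every degree is $j$ or $j+1$.

(3) Some hypothesis beyond local convergence to the tree is needed for
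rigidity, since every zero of the disjoint union of two copies of a graph
is multiple. We ask whether the normalized spacings tend to $1$ for every
sequence of $d$-regular expanders with girth tending to infinity. The moment
method used here does not apply to a prescribed sequence of graphs, and in
particular it says nothing about lattices.

\noindent{\it 2020 Mathematics Subject Classification:}
82B20 (Primary); 05C31, 05C80, 30C15 (Secondary)

\end{document}
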